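\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\setcitestyle{authoryear,open={(},close={)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\btheta}{\bm\theta}
\newcommand{\bgamma}{\bm\gamma}
\newcommand{\bxi}{\bm\xi}
\newcommand{\bphi}{\bm\varphi}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bV}{\mathbf{V}}
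\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}

\title{High Efficiency and High Breakdown Point in Linear Models with Structured Covariance Matrices: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the main limit theorem of \citet{lopuhaa2022}, the asymptotic normality of the regression MM-estimator in balanced linear models with a structured covariance matrix. The existing proof depends on the theory of empirical processes. Here that theory is replaced by two elementary inductions, one on the dimension and one on the number of observations. No Vapnik--Chervonenkis classes, covering numbers or entropy integrals are needed. The theorem is obtained in full, for bounded and unbounded loss functions, and the moment condition on the responses turns out to be superfluous. The accompanying bound on the breakdown point is proved in a few lines.
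\end{abstract}

\section{Introduction}
Repeated measurements on $n$ subjects are often described by a linear model
\[
\by_i=\bX_i\bbeta+\bu_i,
\]
in which the covariance matrix of $\bu_i$ has a prescribed form. S-estimators, which go back to \citet{rousseeuw1984} and were developed for this model by \citet{lgr2022}, withstand a large fraction of outliers but pay for this in efficiency. The MM-estimators of \citet{yohai1987} regain efficiency in a second step. Versions were given for multivariate location by \citet{lopuhaa1992}, for mixed effects models by \citet{copt2007}, and for multivariate regression by \citet{kudraszow2011}.

\citet{lopuhaa2022} treats these models simultaneously. He shows that the second step keeps the breakdown point of the first (his Theorem~5), and that the resulting estimator is asymptotically normal, with a covariance that involves the first step only through its limit (his Theorem~7). The latter is the deeper result and is our main subject. It is difficult because so little is assumed. The initial covariance estimator may converge arbitrarily slowly, the weight function is only continuous and of bounded variation, and the observations need not have a density. One therefore cannot expand the empirical score, and has to control it uniformly in the regression parameter and the covariance matrix. \citet{lopuhaa2022} takes this step from Lemma~B.8 of \citet{lgr2022}, which in turn relies on the empirical process theory of \citet{pollard1984}. That route passes through polynomial discrimination of the graphs, bounds on covering numbers, and an equicontinuity theorem proved by chaining. Other treatments, such as that of \citet{kudraszow2011}, ask for a differentiable weight function.

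We prove the uniform step directly. Given finitely many affine functions, the space can be cut into a bounded number of parts, on each of which a fixed fraction of the functions have constant sign. Removing that fraction and using induction gives a maximal inequality for sums that depend on a parameter only through such signs. A one-line integral formula writes the score as a mixture of functions of this kind, and dominated convergence does the rest. The only limit theorem needed is the ordinary central limit theorem. The partition is a crude form of an idea of \citet{megiddo1984}, and the induction follows the pattern used for maxima of partial sums by \citet[Section~12]{billingsley1968} and \citet{moricz1976}. Both are proved below.

Sections~\ref{sec:model} and~\ref{sec:def} recall the model and the estimator. Section~\ref{sec:bdp} treats the breakdown point and is independent of what follows. Sections~\ref{sec:score} and~\ref{sec:max} contain the score equations and the maximal inequality, which are combined in Section~\ref{sec:normal} to prove the main result, Theorem~\ref{th:normal}.

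\section{Balanced linear models with structured covariances}
\label{sec:model}
The data are pairs $\bs_i=(\by_i,\bX_i)$, $i=1,\ldots,n$, with responses $\by_i\in\R^k$ and design matrices $\bX_i\in\R^{k\times q}$. The working model is $\by_i=\bX_i\bbeta+\bu_i$, where $\bbeta\in\R^q$ and $\bu_i$ has a positive definite covariance matrix $\bV(\btheta)$ of known form. For example, $\bV(\btheta)=\sigma_0^2\mathbf{I}_k+\sum_j\sigma_j^2\mathbf{Z}_j\mathbf{Z}_j^T$ gives a mixed effects model, and $\bX_i=\mathbf{I}_k$ with unrestricted $\bV$ gives multivariate location and scatter. The form of $\bV(\btheta)$ plays no role in the proofs. For positive definite symmetric $\bV$ we write
\[
d(\bs,\bbeta,\bV)=\|\bV^{-1/2}(\by-\bX\bbeta)\|,
\]
where $\|\cdot\|$ is the Euclidean norm.

In the asymptotic statements, $\bs_1,\bs_2,\ldots$ are independent with common distribution $P$, and
\[
\G_nf=\frac1{\sqrt n}\sum_{i=1}^n\left(f(\bs_i)-\int f\,\dd P\right).
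\]

\section{Definitions}
\label{sec:def}
\subsection{Conditions on the $\rho$-function}
Every loss function $\rho:\R\to[0,\infty)$ is even, with $\rho(0)=0$. Put $u(t)=\rho'(t)/t$. The following conditions are those of \citet{lopuhaa2022}.
\begin{quote}
\begin{itemize}
\item[(R-BND)] $\rho$ is continuous at $0$, increases strictly on some $[0,c]$, and equals $a=\rho(c)$ on $[c,\infty)$.
\item[(R-CD1)] $\rho'$ and $u$ are continuous.
\item[(R-UNB)] $\rho$ is unbounded and satisfies (R-CD1). On $[0,\infty)$, $\rho'$ is nonnegative, nondecreasing up to some point $s_0$, and nonincreasing after it.
\end{itemize}
\end{quote}
His Theorem~7 assumes that $u$ has bounded variation, together with either (R-BND) and (R-CD1), or (R-UNB). We cover both cases by one weaker condition.
\begin{quote}
\begin{itemize}
\item[(R-BV)] $\rho'$ is continuous and has finite total variation on $[0,\infty)$.
\end{itemize}
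\end{quote}
Indeed, in the first case $\rho'(t)=tu(t)$ has bounded variation on $[0,c]$ and vanishes beyond $c$. In the second case the variation of $\rho'$ is at most $2\rho'(s_0)$. Under (R-BV), $\rho'$ is bounded, and $\rho'(0)=0$ because $\rho$ is even.

\subsection{The regression MM-estimator}
\begin{definition}
\label{def:MM}
Given a positive definite symmetric estimator $\bV_{0,n}$ and a loss function $\rho_1$, the estimator $\bbeta_{1,n}$ is any minimizer of
\[
R_n(\bbeta)=\frac1n\sum_{i=1}^n\rho_1\big(d(\bs_i,\bbeta,\bV_{0,n})\big).
\]
\end{definition}
Typically $\bV_{0,n}=\bV(\btheta_{0,n})$ for an S-estimator $\btheta_{0,n}$.

\section{Global robustness: breakdown point}
\label{sec:bdp}
Fix a sample $\mathcal S_n$. The breakdown point $\epsilon_n^*(\bbeta_{1,n},\mathcal S_n)$ is the least fraction of its points whose replacement can make $\|\bbeta_{1,n}\|$ arbitrarily large \citep{donoho1983}. Likewise, $\epsilon_n^*(\bV_{0,n},\mathcal S_n)$ is the least fraction that can drive an eigenvalue of $\bV_{0,n}$ to zero or infinity.

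Let $\mathcal X$ be the affine space in which the design matrices lie, and let $\kappa$ be the largest number of points of $\mathcal S_n$ on one hyperplane of $\R^k\times\mathcal X$. We take $\bbeta$ to be identifiable, in the sense that no $\bgamma\ne\mathbf0$ has $\bX\bgamma=\mathbf0$ for all $\bX\in\mathcal X$. This is tacit in Theorem~5 of \citet{lopuhaa2022}, and without it the set of minimizers of $R_n$ is unbounded. For $\bgamma\neq\mathbf0$, some coordinate of $\bX\bgamma$ is then a nonzero affine function on $\mathcal X$. Hence at most $\kappa$ points of $\mathcal S_n$ satisfy $\bX_i\bgamma=\mathbf0$.

\begin{theorem}
\label{th:bdp}
Let $\rho_0$ and $\rho_1$ satisfy (R-BND), with suprema $a_0$ and $a_1$, and let $\rho_1/a_1\le\rho_0/a_0$. Suppose that on every sample the initial estimators $(\bbeta_{0,n},\bV_{0,n})$ satisfy
\[
\frac1n\sum_{i=1}^n\rho_0\big(d(\bs_i,\bbeta_{0,n},\bV_{0,n})\big)=r_0a_0,
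\]
where $0<r_0\le(n-\kappa)/(2n)$. Then
\[
\epsilon_n^*(\bbeta_{1,n},\mathcal S_n)\ge\min\left(\epsilon_n^*(\bV_{0,n},\mathcal S_n),\frac{\lceil nr_0\rceil}{n}\right).
\]
\end{theorem}
\begin{proof}
On every sample, $R_n(\bbeta_{1,n})\le R_n(\bbeta_{0,n})\le r_0a_1$. Let $m/n$ be less than the stated minimum, so that $m<nr_0$. Suppose that $\|\bbeta_{1,n}\|\to\infty$ along a sequence of samples with $m$ points replaced. Along a subsequence, the same points are retained and $\bbeta_{1,n}/\|\bbeta_{1,n}\|\to\bgamma$. Since $\bV_{0,n}$ stays bounded, $d(\bs_i,\bbeta_{1,n},\bV_{0,n})\to\infty$ for each retained point with $\bX_i\bgamma\ne\mathbf0$. There are at least $n-m-\kappa>nr_0$ such points, and eventually each has loss $a_1$. Then $R_n(\bbeta_{1,n})>r_0a_1$, a contradiction.
\end{proof}
This is Theorem~5 of \citet{lopuhaa2022}. The comparison with the initial estimator is the one used there, and is due to \citet{yohai1987}. The familiar device of passing to a limiting direction removes the cylinders and the explicit bounds.

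\section{Score equations}
\label{sec:score}
From now on $\rho_1$ satisfies (R-BV) and $\E\|\bX\|^2<\infty$. The function $\bz\mapsto\rho_1(\|\bz\|)$ on $\R^k$ has gradient
\[
\bphi(\bz)=\rho_1'(\|\bz\|)\,\frac{\bz}{\|\bz\|},\qquad\bphi(\mathbf0)=\mathbf0,
\]
which is bounded, continuous and odd. Define
\begin{equation}
\label{eq:Psi}
\Psi_1(\bs,\bbeta,\bV)=\bX^T\bV^{-1/2}\bphi\big(\bV^{-1/2}(\by-\bX\bbeta)\big),
\qquad
\Lambda_1(\bbeta,\bV)=\int\Psi_1(\bs,\bbeta,\bV)\,\dd P(\bs).
\end{equation}
This is the usual score $u_1(d)\bX^T\bV^{-1}(\by-\bX\bbeta)$, written so as to show that it is bounded by a multiple of $\|\bX\|$. Since $\bbeta_{1,n}$ minimizes the differentiable function $R_n$,
\begin{equation}
\label{eq:score}
\sum_{i=1}^n\Psi_1(\bs_i,\bbeta_{1,n},\bV_{0,n})=\mathbf0.
\end{equation}

Call $\bbeta_P$ a \emph{point of symmetry} of $P$ if, given $\bX$, the residual $\by-\bX\bbeta_P$ has the same distribution as its negative. For a positive definite symmetric $\bV_P$, consider the following condition.
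\begin{quote}
\begin{itemize}
\item[(S)] $\bbeta_P$ is a point of symmetry of $P$. The derivative $\partial\Lambda_1/\partial\bbeta$ exists near $(\bbeta_P,\bV_P)$ and is continuous at this point, where its value $\bD_1$ is non-singular.
\end{itemize}
\end{quote}
Under (S), $\Lambda_1(\bbeta_P,\bV)=\mathbf0$ for every $\bV$, because $\bphi$ is odd. The mean value theorem in $\bbeta$, applied to each coordinate with $\bV$ held fixed, therefore gives
\begin{equation}
\label{eq:linear}
\Lambda_1(\bbeta,\bV)=\big(\bD_1+o(1)\big)(\bbeta-\bbeta_P),
\qquad\text{as }(\bbeta,\bV)\to(\bbeta_P,\bV_P).
\end{equation}
The matrix $\bD_1$ is symmetric. Indeed, by dominated convergence $\Lambda_1(\cdot,\bV_P)$ is the gradient of
$\bbeta\mapsto\int\{\rho_1(d(\bs,\bbeta_P,\bV_P))-\rho_1(d(\bs,\bbeta,\bV_P))\}\,\dd P(\bs)$,
and by \eqref{eq:linear} this gradient is differentiable at $\bbeta_P$.

\section{A maximal inequality}
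\label{sec:max}
Signs take the three values $-1,0,1$. For weights $w_i\ge0$ we write $w(I)=\sum_{i\in I}w_i$.

\begin{lemma}
\label{lem:partition}
For each $m\ge0$ there is an integer $N_m$ with the following property. Let each index $i$ in a finite set $I$ carry a weight $w_i\ge0$ and three affine functions on $\R^m$. Then $\R^m$ can be split into at most $N_m$ parts such that, on each part, the indices whose three functions all have constant sign have total weight at least $w(I)/N_m$.
\end{lemma}
\begin{proof}
We use induction on $m$, with $N_0=1$. Let $m\ge1$ and $N=N_{m-1}$. It suffices to treat one function $f_i$ per index, with $6N$ in place of $N_m$. For we can apply that case to the first functions, then within each part to the second functions of the indices just obtained, and then to the third functions. This gives $N_m=(6N)^3$.

Indices with constant $f_i$ may be set aside, and we may assume that the others have total weight~$1$. Choose linear coordinates in which all the remaining $f_i$ depend on the last coordinate, and divide each $f_i$ by the coefficient of that coordinate. The differences $f_i-f_j$ are now affine functions on~$\R^{m-1}$. Give each $(i,j,l)\in I^3$ the weight $w_iw_jw_l$ and the three functions $f_i-f_j$, $f_j-f_l$, $f_i-f_l$, and split $\R^{m-1}$ by the induction hypothesis.

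Fix a nonempty part $T$. Write $i\preceq j$ if $f_j-f_i$ is zero throughout $T$ or positive throughout~$T$. The triples whose differences have constant sign on $T$ have weight at least $1/N$, and each of them is a permutation of a triple with $i\preceq j\preceq l$. Hence
\[
\sum_j w_j\;w(\{i:i\preceq j\})\;w(\{l:j\preceq l\})\ge\frac1{6N}.
\]
So for some $j$, both $\{i:i\preceq j\}$ and $\{l:j\preceq l\}$ have weight at least $1/(6N)$. Split $T\times\R$ into three parts according to the sign of $f_j$. Where $f_j<0$, every $f_i$ with $i\preceq j$ is negative. On each of the other two parts, every $f_l=f_j+(f_l-f_j)$ with $j\preceq l$ has constant sign. We have used at most $3N$ parts in all.
\end{proof}

Let $\varepsilon_1,\varepsilon_2,\ldots$ be independent, equal to $\pm1$ with probability $1/2$, and let $\|\cdot\|_p$ be the $L^p$-norm. For even $p$ we have Khintchine's inequality
\begin{equation}
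\label{eq:khintchine}
\Big\|\sum_i\varepsilon_ic_i\Big\|_p\le\sqrt p\,\Big(\sum_ic_i^2\Big)^{1/2}.
\end{equation}
To see this, expand the $p$-th moment, and note that it can only grow when the $\varepsilon_i$ are replaced by standard normal variables.

\begin{lemma}
\label{lem:max}
Let $g_1,\ldots,g_n$ be real functions on a nonempty set $\Theta\subset\R^m$. Suppose that each $g_i(\bv)$ is determined by the signs of three affine functions of $\bv$, which may depend on $i$. Then
\[
\E\sup_{\bv\in\Theta}\Big|\sum_{i=1}^n\varepsilon_ig_i(\bv)\Big|\le K\Big(\sum_{i=1}^n\sup_{\bv\in\Theta}g_i(\bv)^2\Big)^{1/2},
\]
where $K$ depends only on $m$.
\end{lemma}
\begin{proof}
Put $N=N_m$. Choose an even $p$ so large that $\lambda=N^{1/p}\sqrt{1-1/N}<1$, and set $K=N^{1/p}\sqrt p/(1-\lambda)$. Let $w_i=\sup_\Theta g_i^2$ and $Z(I)=\sup_\Theta|\sum_{i\in I}\varepsilon_ig_i|$. We show by induction on the size of $I$ that $\|Z(I)\|_p\le K\sqrt{w(I)}$. This is trivial if $w(I)=0$.

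Otherwise, Lemma~\ref{lem:partition} splits $\Theta$ into at most $N$ nonempty parts $T$. Each comes with a set $I_T\subset I$ of weight at least $w(I)/N>0$, such that for $i\in I_T$ the function $g_i$ equals a constant $c_{i,T}$ on $T$. Thus
\[
Z(I)\le\max_TY_T,\qquad\text{where}\quad Y_T=\Big|\sum_{i\in I_T}\varepsilon_ic_{i,T}\Big|+Z(I\setminus I_T).
\]
By \eqref{eq:khintchine} and the induction hypothesis, $\|Y_T\|_p\le(\sqrt p+K\sqrt{1-1/N})\sqrt{w(I)}$. Since $\max_TY_T^p\le\sum_TY_T^p$, it follows that
\[
\|Z(I)\|_p\le N^{1/p}\max_T\|Y_T\|_p\le\big(N^{1/p}\sqrt p+\lambda K\big)\sqrt{w(I)}=K\sqrt{w(I)}.\qedhere
\]
\end{proof}

Neither statement is new. Lemma~\ref{lem:partition} is a weak form of the principle behind the multidimensional search of \citet{megiddo1984}, and of the cuttings of \citet{chazelle1993}. Related partitions are used to construct brackets for halfspaces by \citet{braverman2019} and \citet{dutta2021}. Lemma~\ref{lem:max} can be derived from the uniform entropy bounds for Vapnik--Chervonenkis classes in \citet[Sections~2.6 and~2.14]{vdvw1996}. The point here is that any finite $N_m$ will do, because a high moment absorbs it, so that nothing has to be counted accurately. We do not know an earlier source for this way of deducing the second lemma from the first.

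\section{Asymptotic normality}
\label{sec:normal}
For $\bxi=(\bbeta,\bB)\in\R^q\times\R^{k\times k}$, put $\bz(\bs,\bxi)=\bB(\by-\bX\bbeta)$. Let $\varphi_j$ be the $j$-th coordinate of $\bphi$.

\begin{proposition}
\label{prop:equi}
Let $\rho_1$ satisfy (R-BV), let $f\in L^2(P)$, and put $F_{\bxi}(\bs)=f(\bs)\varphi_j(\bz(\bs,\bxi))$. Then for every $\bxi_0$,
\[
\lim_{\delta\downarrow0}\;\sup_n\;\E\sup_{\|\bxi-\bxi_0\|<\delta}\big|\G_n(F_{\bxi}-F_{\bxi_0})\big|=0.
\]
\end{proposition}
\begin{proof}
Since $\bphi$ is bounded and continuous, $\G_nF_{\bxi}$ is continuous in $\bxi$. We may therefore restrict $\bxi$ to the set $Q_\delta$ of rational points of the ball, which makes all suprema below measurable.

For $t>0$ and $0<\tau<1$, define
\[
h_{t,\tau}(\bz)=\sgn(z_j)\,\one\{|z_j|>\tau\|\bz\|\}\,\one\{\|\bz\|>t\}.
\]
For $\bz\ne\mathbf0$, the first two factors integrate over $\tau$ to $z_j/\|\bz\|$, and the last integrates against $\dd\rho_1'(t)$ to $\rho_1'(\|\bz\|)$. Thus, for all $\bz$,
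\begin{equation}
\label{eq:mixture}
\varphi_j(\bz)=\int h_{t,\tau}(\bz)\,\dd\nu(t,\tau),
\end{equation}
where $\dd\nu=\dd\rho_1'(t)\,\dd\tau$ is a finite signed measure. Put
\[
g_{\bxi}^{t,\tau}(\bs)=f(\bs)\big\{h_{t,\tau}(\bz(\bs,\bxi))-h_{t,\tau}(\bz(\bs,\bxi_0))\big\},
\qquad
H_\delta^{t,\tau}(\bs)=\sup_{\bxi\in Q_\delta}|g_{\bxi}^{t,\tau}(\bs)|\le2|f(\bs)|.
\]

Fix $(t,\tau)$ and omit it from the notation. For given $\bs$, the value $g_{\bxi}(\bs)$ is determined by the signs of $z_j$, $z_j^2-\tau^2\|\bz\|^2$ and $\|\bz\|^2-t^2$, at $\bz=\bz(\bs,\bxi)$. These are polynomials in $\bxi$ of degree at most four. They are therefore affine functions of the vector $\bv$ of all monomials in $\bxi$ of degree at most four, whose length depends only on $k$ and $q$. So Lemma~\ref{lem:max} applies, given the sample. Let $\bs_i'$ be independent copies of the $\bs_i$. By Jensen's inequality and the symmetry of $g_{\bxi}(\bs_i)-g_{\bxi}(\bs_i')$,
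\[
\begin{split}
\E\sup_{Q_\delta}|\G_ng_{\bxi}|
&\le\frac1{\sqrt n}\,\E\sup_{Q_\delta}\Big|\sum_{i=1}^n\varepsilon_i\big(g_{\bxi}(\bs_i)-g_{\bxi}(\bs_i')\big)\Big|\\
&\le\frac{2K}{\sqrt n}\,\E\Big(\sum_{i=1}^nH_\delta(\bs_i)^2\Big)^{1/2}
\le2K\Big(\int H_\delta^2\,\dd P\Big)^{1/2}.
\end{split}
\]
By \eqref{eq:mixture}, Fubini's theorem and the Cauchy--Schwarz inequality, it follows that
\begin{equation}
\label{eq:bound}
\E\sup_{Q_\delta}\big|\G_n(F_{\bxi}-F_{\bxi_0})\big|
\le C\Big(\iint H_\delta^{t,\tau}(\bs)^2\,\dd|\nu|(t,\tau)\,\dd P(\bs)\Big)^{1/2},
\end{equation}
with $C$ independent of $n$ and $\delta$.

Finally, fix $\bs$ and put $\bz_0=\bz(\bs,\bxi_0)$. The function $h_{t,\tau}$ is constant near $\bz_0$, unless $\bz_0\neq\mathbf0$ and either $t=\|\bz_0\|$ or $\tau=|z_{0j}|/\|\bz_0\|$. These two lines are $|\nu|$-null, because $\rho_1'$ is continuous. Off these lines, $H_\delta^{t,\tau}(\bs)=0$ for small $\delta$. By dominated convergence, the right side of \eqref{eq:bound} tends to zero as $\delta\downarrow0$.
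\end{proof}

\begin{theorem}
\label{th:normal}
Let $\rho_1$ satisfy (R-BV) and let $\E\|\bX\|^2<\infty$. Let $\bbeta_{1,n}$ be as in Definition~\ref{def:MM}. Suppose that $(\bbeta_{1,n},\bV_{0,n})\to(\bbeta_P,\bV_P)$ in probability, and that (S) holds. Then
\begin{equation}
\label{eq:expansion}
\sqrt n(\bbeta_{1,n}-\bbeta_P)=-\bD_1^{-1}\frac1{\sqrt n}\sum_{i=1}^n\Psi_1(\bs_i,\bbeta_P,\bV_P)+o_P(1).
\end{equation}
In particular, the left side converges in distribution to a centered normal vector with covariance matrix
\[
\bD_1^{-1}\,\E\big[\Psi_1(\bs,\bbeta_P,\bV_P)\Psi_1(\bs,\bbeta_P,\bV_P)^T\big]\,\bD_1^{-1}.
\]
\end{theorem}
\begin{proof}
Put $\bxi_n=(\bbeta_{1,n},\bV_{0,n}^{-1/2})$ and $\bxi_0=(\bbeta_P,\bV_P^{-1/2})$, so that $\bxi_n\to\bxi_0$ in probability. By~\eqref{eq:Psi}, the $a$-th coordinate of $\Psi_1$ is
\[
\sum_{b,j}B_{bj}\,X_{ba}\,\varphi_j(\bz(\bs,\bxi)),\qquad\text{where }\bB=\bV^{-1/2}.
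\]
For $f(\bs)=X_{ba}$, Proposition~\ref{prop:equi} and Markov's inequality give $\G_nF_{\bxi_n}=\G_nF_{\bxi_0}+o_P(1)$, while $\G_nF_{\bxi_0}=O_P(1)$. The coefficients $B_{bj}$ converge in probability, so
\[
\G_n\Psi_1(\cdot,\bbeta_{1,n},\bV_{0,n})=\G_n\Psi_1(\cdot,\bbeta_P,\bV_P)+o_P(1).
\]
By \eqref{eq:score} and \eqref{eq:linear}, the left side equals
\[
-\sqrt n\,\Lambda_1(\bbeta_{1,n},\bV_{0,n})=-\big(\bD_1+o_P(1)\big)\sqrt n(\bbeta_{1,n}-\bbeta_P).
\]
Since $\bD_1$ is non-singular and $\Lambda_1(\bbeta_P,\bV_P)=\mathbf0$, this yields \eqref{eq:expansion}. The central limit theorem and the symmetry of $\bD_1$ give the last assertion.
\end{proof}

Theorem~7 of \citet{lopuhaa2022} is the case in which $\bbeta_P$ and $\bV_P$ are his functionals $\bbeta_1(P)$ and~$\bV_0(P)$. Convergence in probability and condition (S) are hypotheses of that theorem too. Its conditions on $\rho_1$ imply (R-BV), as shown in Section~\ref{sec:def}, and its condition $\E\|\bs\|^2<\infty$ implies ours. Theorem~\ref{th:normal} is slightly more general, since it requires no moments of $\by$ and, under (R-UNB), no condition on the variation of $u_1$. For instance, it allows Cauchy errors with either Tukey's or Huber's loss.

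\section{Discussion}
\label{sec:discussion}
The whole proof of asymptotic normality is contained in Sections~\ref{sec:score}--\ref{sec:normal}, and it uses no lemma of \citet{lopuhaa2022} or \citet{lgr2022}. Two things make it short. Formula~\eqref{eq:mixture} reduces the score to signs of polynomials, so that no rules are needed for passing from simple classes of functions to their sums, products and compositions. The induction in Lemma~\ref{lem:max} then does the work that is usually divided between a combinatorial bound, an entropy bound and chaining. The price is a very large constant $K$, which does not appear in the limit. For finite-sample bounds, or for growing dimension, entropy methods remain preferable.

We have not revisited the results of \citet{lopuhaa2022} on existence, consistency and the influence function, or his evaluation of the limiting covariance at elliptical distributions. Nor do we treat the estimators with auxiliary scale of \citet{lopuhaa2025}, which also update the shape of the covariance matrix.

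\end{document}
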